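# Mediated Communication Is Almost Always Possible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a mediator who has no information, verifies nothing and makes no payments induce players with independent private values to share what they know? In linear-quadratic games the answer is often no. We show that this conclusion depends on the functional form. Consider an aggregative game with at least three players in which payoffs depend on the aggregate through a sufficiently nonlinear function, as in logit and CES price competition, isoelastic Cournot competition and lottery contests. If the game has a regular equilibrium, then informative and strictly truthful communication is possible, whatever the smooth prior. For general smooth games with any number of players, an open and dense set of regular equilibria can be strictly improved by mediation for every type of every player. In a logit oligopoly with private costs, mediation can raise every firm's expected price and profit. In the lottery contest, it can be informative if and only if there are at least three players.

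## 1 Introduction

A pricing platform can ask competing firms about their costs and recommend prices. It usually cannot audit the answers or enforce the recommendations. Since each firm would like its rivals to charge more, it seems that each would overstate its cost and the platform would learn nothing. Whether this reasoning is right determines whether antitrust concern about information exchange should extend to unverifiable data.

Dai and Merotto (2026) settle the question for symmetric linear-quadratic games with strategic complements. When preferences have what they call misaligned differences, the only communication equilibrium (CE) outcome is the one without communication. Bertrand competition with linear demand and private costs is the leading case. Otherwise, communication is possible exactly when an extreme type is far enough from the mean.

This paper asks the same question for smooth games in general, and finds that both obstacles typically disappear. Our standing assumption is that the game without communication has a regular equilibrium: one that is interior, strictly monotone and nondegenerate.

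Our first theorem concerns aggregative games with at least three players (Theorem 1). Suppose that payoffs depend on the aggregate through a function that is *rich*, a condition satisfied by logarithms, negative powers and all nonpolynomial rational functions. Then, for every smooth prior, there is an informative CE in which every type strictly prefers the truth. Neither the direction of preferences nor the dispersion of types matters. The mediator can even run any prescribed smooth obedient mechanism with positive probability. In our examples, this includes announcing everyone's type.

Our second theorem drops the aggregative structure and allows two players (Theorem 2). For an open and dense set of games and regular equilibria, a strictly truthful CE makes every type of every player strictly better off. Among regular games, those in which mediation is powerless are therefore nowhere dense.

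Both results use one instrument. The mediator asks a player to adjust his action slightly, in a direction that depends on information he cannot use. This costs him almost nothing, but has a first-order effect on the others. When payoffs are nonlinear enough, such adjustments can reproduce a proper scoring rule for each player's report.

The results reverse the prediction for price competition with private costs. With three or more firms, an arbitrarily small departure from linear demand permits communication (Corollary 1). With logit demand, the mediator can raise all expected prices and all expected profits at once (Proposition 2). Under linear demand, no information policy changes expected prices.

**Related literature.** The solution concept is due to Myerson (1982) and Forges (1986). The literature unified by Raith (1996) treats shared information as verifiable. Ziv (1993) observes that Cournot firms would misreport unverifiable costs, and Goltsman and Pavlov (2014) give a sufficient condition for a threshold mechanism to overcome this in a duopoly. Dai and Merotto (2026), the closest paper, find a condition that is also necessary in their setting. They extend their impossibility result to certain nonquadratic payoffs that remain affine in rivals' actions. In these mechanisms, truthful players are rewarded with useful information. Ours reward them through rivals' actions, and do not rely on the value of information. Bonatti, Dahleh and Horel (2023) allow transfers, Corrao and Dai (2024) study a sender who takes no action, and Kearns et al. (2015) obtain approximate incentive compatibility in large games.

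Our spanning argument follows the spirit of Crémer and McLean (1988) and McAfee and Reny (1992), who need both money and correlated types. Creating incentives without money by trading off several dimensions appears in Chakraborty and Harbaugh (2010) and, for a principal who commits to decisions, in Kattwinkel et al. (2022). Signals that reveal nothing about a given statistic are studied by Strack and Yang (2024).

Dubey (1986) shows that Nash equilibria of smooth games are generically inefficient. Theorem 2 provides an improvement that is itself an equilibrium. Rudov, Sandomirskiy and Yariv (2026) study improvement by correlation in games without private information. Pavlov (2023) shows that communication cannot change payoffs in two-bidder all-pay auctions, and our two-player impossibility result is an analogue for lottery contests.

**Outline of the paper.** Section 2 sets up the model and Section 3 constructs the mechanism. Section 4 states the two theorems and applies them to oligopoly. Section 5 discusses their limits and Section 6 concludes. Proofs are in the appendices.

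## 2 Model

### 2.1 Baseline Game

There are $n\ge2$ players. Player $i$ privately observes $\theta_i\in\Theta_i$ and chooses $a_i\in\mathcal A_i$. Both sets are nondegenerate compact intervals. Types are independent, with smooth and strictly positive densities $p_i$. The payoff $u_i(\theta_i,a)$ is smooth, which always means $C^\infty$. We assume neither symmetry nor strategic complementarity.

Write $\partial_j$ for the derivative in $a_j$, and let $A=\sum_j a_j$ and $A_{-i}=A-a_i$. The operator $\mathbb E_{-i}$ integrates over $\theta_{-i}$, holding everything else fixed. We call the game *aggregative* if

$$u_i(\theta_i,a)=f_i(\theta_i,a_i)+h_i(\theta_i,a_i)\,P_i(A). \tag{1}$$

The baseline model of Dai and Merotto has this form with $P_i(A)=A$. After a change of variables, so do logit and CES price competition (Anderson, Erkal and Piccinin, 2020).

**Example 1 (Logit Bertrand).** Firm $i$ has marginal cost $\theta_i\in[\theta_i^L,\theta_i^H]$ and sets a price $\rho_i$. With $a_i=e^{-\rho_i}$, its demand is $a_i/(a_0+A)$, where $a_0\geq0$ represents the outside good. Thus $f_i=0$, $h_i=a_i(-\log a_i-\theta_i)$ and $P_i=1/(a_0+A)$. Prices lie in $[\theta_i^L+1,\theta_i^H+2]$. We assume that no market share reaches one half on this range:

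$$e^{-\theta_i^L-1}<a_0+\sum_{j\ne i}e^{-\theta_j^H-2}\qquad\text{for every } i.$$

**Example 2 (Cournot Oligopoly and Contests).** Let $u_i=a_iA^{-\gamma}-\theta_ia_i^{\beta}$, with $0<\gamma\le1$, $\beta>1$ and $\Theta_i\subset(0,\infty)$. Actions lie in $[\underline a,\bar a]$, where $\bar a$ is large and $\underline a>0$ is small. The case $\gamma=1$ is the lottery contest.

In both examples, no player would want to leave the stated action range.

### 2.2 Mediated Communication

A mechanism collects private reports $\hat\theta_i\in\Theta_i$ and sends each player a private message that includes a recommended action. Suppose the others report truthfully and obey. Let $W_i(\theta_i,\hat\theta_i)$ be the payoff of type $\theta_i$ who reports $\hat\theta_i$ and then responds optimally to his message.

A mechanism is *obedient* if following the recommendation is optimal after a truthful report. It is a *CE* if, in addition,

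$$W_i(\theta_i,\theta_i)\ge W_i(\theta_i,\hat\theta_i)\qquad\text{for all } i,\theta_i,\hat\theta_i. \tag{TT}$$

This rules out joint deviations in reports and actions. An obedient mechanism is *smooth* if every $W_i$ is $C^2$.

A CE is *informative* if, for some $i$, the expected action $\mathbb E[a_i\mid\theta]$ is not almost surely a function of $\theta_i$ alone. No equilibrium without reports has this property, even with a correlation device. A CE is *separating* if it is informative and (TT) is strict whenever $\hat\theta_i\ne\theta_i$.

### 2.3 Benchmark Outcomes

Given a strategy profile $a^*$, define

$$\bar u_i(\theta_i,a_i)=\mathbb E_{-i}\big[u_i(\theta_i,a_i,a^*_{-i}(\theta_{-i}))\big],\qquad V_i^*(\theta_i)=\bar u_i(\theta_i,a_i^*(\theta_i)).$$

Derivatives of payoffs written without arguments are evaluated at $a^*(\theta)$. Let $g_i(\theta)=\partial_iu_i$.

**Definition 1.** A profile of continuous strategies with interior values is a *regular equilibrium* if:

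- **(R1)** $a_i^*(\theta_i)$ is the unique maximizer of $\bar u_i(\theta_i,\cdot)$, and $\partial_i^2\bar u_i<0$ there. (Hence $a_i^*$ is smooth.)
- **(R2)** The derivative of $a_i^*$ never vanishes.
- **(R3)** Every type's marginal payoff depends on rivals' actions: $\mathbb E_{-i}[g_i^2]>0$.
- **(R4)** The linearized equilibrium operator $(\mathcal Ld)_i(\theta_i)=\sum_j\mathbb E_{-i}[d_j(\theta_j)\,\partial_j\partial_iu_i]$ is injective on continuous functions.

The operator $\mathcal L$ is multiplication by a nonvanishing smooth function plus an integral operator with a smooth kernel. By the Fredholm alternative, it is invertible on $L^2$ and on every $C^m$. By the implicit function theorem, every payoff profile $\tilde u$ close to $u$ in $C^5$ has a unique regular equilibrium near $a^*$, at distance $O(\|\tilde u-u\|_{C^5})$.

The games of Dai and Merotto have a regular equilibrium once actions are restricted to a large interval. So do Examples 1 and 2, for every prior (Lemma 4).

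## 3 Incentive Compatibility in Smooth Games

Fix a regular equilibrium. Moving a player's action by $\varepsilon$ costs him order $\varepsilon^2$ and changes the others' payoffs by order $\varepsilon$. A small recommendation can thus reward someone else's report. But a recommendation also carries information, which may lead its recipient to disobey, or to misreport in order to learn more. We therefore condition on statistics that no type of the recipient can use.

**Definition 2.** A function $k_i\in C^2(\Theta)$ is *neutral for $i$* if, for all $\hat\theta_i$, $\theta_i$ and $a_i$,

$$\mathbb E_{-i}[k_i(\hat\theta_i,\theta_{-i})]=0,\qquad \mathbb E_{-i}\big[k_i(\hat\theta_i,\theta_{-i})\,\partial_iu_i(\theta_i,a_i,a^*_{-i}(\theta_{-i}))\big]=0.$$

Let $\mathcal N$ be the Banach space of profiles $k=(k_i)_i$ with each $k_i$ neutral for $i$.

The mediator draws a vector $s\in\{-1,0,1\}^n$ with at most one nonzero entry. For $\sigma=\pm1$,

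$$\Pr(s_i=\sigma\mid\hat\theta)=\frac1{4n}+\frac\sigma2\,k_i(\hat\theta)+\varepsilon\, c_i^\sigma(\hat\theta_i)\,g_i(\hat\theta). \tag{2}$$

Player $i$ is told $s_i$ and advised to play $a_i^*(\hat\theta_i)+\varepsilon\,(d_i(\hat\theta_i)+s_i)$. The last term in (2) supplies just enough useful information to make the adjustment $\varepsilon s_i$ optimal. The function $d_i$ absorbs the equilibrium response to the others' adjustments.

To first order, the part of player $j$'s payoff that depends on his report is $\varepsilon$ times

$$T_j^k(\theta_j,\hat\theta_j)=\sum_{i\ne j}\mathbb E_{-j}\big[k_i(\hat\theta_j,\theta_{-j})\,\partial_iu_j(\theta_j,a^*(\theta))\big].$$

For a kernel $S(\theta,\hat\theta)$, let $\mathcal DS(\theta)=\partial_{\hat\theta}S(\theta,\hat\theta)|_{\hat\theta=\theta}$. Call $S$ *proper* if $\mathcal DS=0$, if $\partial_{\hat\theta}^2S<0$ on the diagonal, and if $S(\theta,\hat\theta)<S(\theta,\theta)$ off it. Call $k\in\mathcal N$ proper if every $T_j^k$ is proper.

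With a continuum of types, even second-order errors upset exact truth-telling. The next condition lets the mediator correct them.

**Definition 3.** The *tuning condition* holds if the map $k\mapsto(\mathcal DT^k_j)_j$, from $\mathcal N$ to $\prod_jC^1(\Theta_j)$, has a bounded linear right inverse.

**Proposition 1.** *Suppose the tuning condition holds and $k$ is proper, scaled so that $|k_i|<1/(2n)$. Define $d$ and $\Gamma$ by*

$$(\mathcal Ld)_j=-\sum_{i\ne j}\mathbb E_{-j}[k_i\,\partial_i\partial_ju_j],\qquad \Gamma_j(\theta_j)=T_j^k(\theta_j,\theta_j)+\sum_{i\ne j}\mathbb E_{-j}[d_i\,\partial_iu_j]. \tag{3}$$

*(i) For every small $\varepsilon>0$ there is a separating CE in which, uniformly in types,*

$$a_j=a_j^*+O(\varepsilon),\qquad \mathbb E[a_j\mid\theta]=a_j^*+\varepsilon(d_j+k_j)+o(\varepsilon),\qquad W_j(\theta_j,\theta_j)=V_j^*+\varepsilon\Gamma_j+o(\varepsilon).$$

*(ii) The same holds, uniformly, for all payoff profiles within $\varepsilon^2$ of $u$ in $C^5$.*

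*(iii) For every smooth obedient mechanism $\tau$, some separating CE runs $\tau$ with a positive probability that does not depend on the reports.*

These are exact equilibria. It remains to find out when the hypotheses hold.

## 4 Informative Communication

### 4.1 Possibility in Aggregative Games

**Definition 4.** A smooth function $P$ on an interval $J$ is *rich* if, for all nondegenerate compact intervals $X,Z$ with $X+Z\subset J$, the functions $x\mapsto P'(x+z)$, $z\in Z$, span a dense subspace of $C^4(X)$.

Polynomials and exponentials are not rich. The following test covers many other familiar functions.

**Lemma 1.** *Suppose that for some $r\ge1$, the derivative $P^{(r)}$ extends holomorphically to an open set containing $J$ and a strip $\{0<\operatorname{Im}z<\eta\}$. If the extension is integrable and not identically zero on some horizontal line in the strip, then $P$ is rich.*

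The test applies to $\log A$, to $e^{-A^2}$, to every power that is not a polynomial and to every rational function that is not a polynomial. It also applies to a polynomial plus any nonzero multiple of one of these. In particular, rich functions are dense in $C^\infty$.

**Theorem 1.** *Consider an aggregative game with $n\ge3$ in which every $P_i$ is rich. Suppose it has a regular equilibrium along which no $h_i$ vanishes. Then a separating CE exists. Moreover, every smooth obedient mechanism is run with positive probability by some separating CE.*

The idea is that a player cares about the sum of his rivals' actions, but not about how it is divided among them. With two or more rivals, information about the division is neutral.

Label types by their equilibrium actions. To discipline player $j$, the mediator adjusts the action of a player $i$ according to the reports of $j$, of $i$ and of the others. If everyone is truthful, the expected adjustment is zero at every value of the aggregate. If $j$ has type $x$ but reports $\hat x$, the aggregate he faces differs by $x-\hat x$ from the one the mediator computes, and the adjustments no longer cancel.

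When $P_j$ is linear, this shift is irrelevant and all types of $j$ rank reports in the same way. When $P_j$ is rich, the mediator can approximate *any* smooth reward schedule in $(x,\hat x)$, up to a function of $x$ alone. In particular, the mediator can approximate the penalty $-(x-\hat x)^2$, as if lies were observable.

### 4.2 Generic Interim Pareto Improvement

Fix the type spaces, action spaces and priors. Let $\mathcal E$ be the set of pairs $(u,a^*)$ in which $a^*$ is a regular equilibrium of $u$. Payoffs carry the $C^\infty$ topology and strategies the uniform topology.

**Theorem 2.** *Let $n\ge2$. For an open and dense set of pairs $(u,a^*)\in\mathcal E$, the game $u$ has a separating CE that gives every type of every player a strictly higher interim payoff than $a^*$ does.*

What a player needs to know is determined by his own marginal payoff. What he wants his rivals to do is determined by a different derivative of his payoff. In linear-quadratic games the two are tied together by finitely many coefficients. A small change in externalities creates adjustments that one player cares about and that the other can make without learning anything useful.

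For polynomial payoffs, the perturbation in the proof leaves every best response unchanged. Hence each game of Dai and Merotto is a limit of games with the same Bayes-Nash equilibrium and the same obedient mechanisms in which mediation benefits all types.

### 4.3 Illustration: Oligopoly with Private Costs

**Corollary 1.** *Let $n\geq3$, and fix any smooth positive densities.*

*(i) Examples 1 and 2 have a separating CE in which all costs are publicly announced with positive probability.*

*(ii) Consider Bertrand competition with private marginal costs and demand $D-\frac12a_i+rA_{-i}+\delta e^{-A^2}$, where $0<r<\frac1{2(n-1)}$ and prices $a_i$ lie in a large interval. Suppose equilibrium markups are positive when $\delta=0$. Then a separating CE exists for every small $\delta\neq0$.*

For $\delta=0$ and a common prior, no informative CE exists (Dai and Merotto, 2026, Corollary 1). Curvature also changes what mediation does to prices.

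**Proposition 2.** *In Example 1 with $n\ge3$, suppose the cost densities are polynomials, for instance uniform. Then some separating CE gives every firm both a strictly higher expected price and a strictly higher expected profit than the equilibrium without communication. The same is true for an open and dense set of smooth positive densities.*

A platform can therefore raise average prices in a one-shot market without verification, side payments or punishments.

## 5 The Limits of Communication

Neither the richness assumption nor the requirement $n\geq3$ can be dropped from Theorem 1. The linear model shows this for richness. The lottery contest shows it for the number of players.

**Proposition 3.** *In Example 2 with $\gamma=1$, for every prior, an informative CE exists if and only if $n\ge3$.*

With two contestants the game is strategically zero-sum in the sense of Moulin and Vial (1978). Each can secure enough by reporting at random and ignoring the mediator. A third contestant removes this protection, because the mediator can then correlate the actions of the deviator's rivals.

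Our results concern existence and the direction of welfare effects. We give no lower bound on the gains or on the probability of disclosure, and both may be small. The mechanisms also depend on the details of payoffs and priors.

## 6 Conclusion

In smooth games with regular equilibria, unverifiability typically does not prevent communication. Mediation is informative for every smooth prior in standard nonlinear models with three or more players, and it generically benefits every type. How much it can achieve remains open, as does the form of the optimal mechanism.

## Appendix I. Incentive Compatibility

We use the following observation twice. If $S$ is proper and $\mathcal DS'=0$, then $S'$ is proper whenever $S'-S$ and $\partial_{\hat\theta}^2(S'-S)$ are uniformly small. Near the diagonal this follows from strict concavity in $\hat\theta$. Away from it, it follows from compactness.

### I.1 Proof of Proposition 1

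We solve a problem with parameters $(\varepsilon,v,w)$ near zero. Payoffs are $u+\varepsilon v$ with $v_j\in C^5$. Player $j$ also receives $\varepsilon w_j(\theta_j,\hat\theta_j)$, with $w_j\in C^2$.

Let $R$ be the right inverse in the tuning condition. The unknown is $y=(t,\tilde d,c)$, where $t_j\in C^1(\Theta_j)$ and $\tilde d_j,c_j^{\pm}\in C^2(\Theta_j)$. Use mechanism (2) with $\tilde k=k+Rt$ and $\tilde d$ in place of $k$ and $d$. For small $t$ and $\varepsilon$, all its probabilities are positive and all its actions are interior.

Write $b_j^\sigma=a_j^*+\varepsilon(\tilde d_j+\sigma)$ for $\sigma\in\{-1,0,1\}$. Player $j$'s payoff on the event $s_j=\sigma$, weighted by its probability, is

$$\Psi_j^\sigma(\theta_j,\hat\theta_j,a_j)=\sum_{s:\,s_j=\sigma}\mathbb E_{-j}\Big[\Pr(s\mid\hat\theta_j,\theta_{-j})\,(u_j+\varepsilon v_j)\big(\theta_j,a_j,(b_i^{s_i}(\theta_i))_{i\ne j}\big)\Big].$$

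**Step 1: Decomposition.** Let $\lambda_{\pm1}=\frac1{4n}$ and $\lambda_0=1-\frac1{2n}$. Then

$$\Psi_j^\sigma=\lambda_\sigma\,\bar u_j(\theta_j,a_j)+\sigma\, e_j(\theta_j,\hat\theta_j)+\varepsilon\,\Phi_j^\sigma(\theta_j,\hat\theta_j,a_j). \tag{4}$$

Here $e_j=\frac12\mathbb E_{-j}[\tilde k_j(\hat\theta_j,\cdot)\,u_j(\theta_j,a_j,a^*_{-j})]$, which does not depend on $a_j$ by neutrality. The remainder $\Phi_j^\sigma$ is the average of $\partial_\varepsilon\Psi_j^\sigma$ over $[0,\varepsilon]$. As an element of $C^2$, it is therefore continuous in $(\varepsilon,v,y)$, including at $\varepsilon=0$.

The probabilities sum to one, and $\mathbb E[s_i\mid\hat\theta]=\tilde k_i(\hat\theta)$ when $\varepsilon=0$. So at $\varepsilon=0$,

$$\sum_\sigma\Phi_j^\sigma\big(\theta_j,\hat\theta_j,a_j^*(\theta_j)\big)=T_j^{\tilde k}(\theta_j,\hat\theta_j)+\sum_{i\ne j}\mathbb E_{-j}[\tilde d_i\,\partial_iu_j]+\mathbb E_{-j}[v_j]. \tag{5}$$

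**Step 2: First-order conditions.** Define

$$F_j^\sigma(\theta_j)=\varepsilon^{-1}\,\partial_{a_j}\Psi_j^\sigma\big(\theta_j,\theta_j,b_j^\sigma(\theta_j)\big),$$

$$G_j(\theta_j)=\varepsilon^{-1}\sum_\sigma\partial_{\hat\theta_j}\Psi_j^\sigma\big(\theta_j,\theta_j,b_j^\sigma(\theta_j)\big)+\mathcal Dw_j(\theta_j).$$

The expressions multiplying $\varepsilon^{-1}$ are built from bounded multilinear operations and from compositions of $u_j+\varepsilon v_j$, or of its $a_j$-derivative, with the recommended actions. Composition is a $C^2$ map from $C^4\times C^2$ to $C^2$ (Irwin, 1972). These expressions are thus $C^2$ maps of $(\varepsilon,v,y)$ into $C^2(\Theta_j)$ and $C^1(\Theta_j)$, respectively.

By (4), they vanish at $\varepsilon=0$. Hence $F$ and $G$ extend to $C^1$ maps across $\varepsilon=0$. At $(\varepsilon,v,w)=0$,

$$G_j=\mathcal DT_j^{\tilde k}=t_j,$$

$$\sum_\sigma F_j^\sigma=(\mathcal L\tilde d)_j+\sum_{i\ne j}\mathbb E_{-j}[\tilde k_i\,\partial_i\partial_ju_j],$$

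$$F_j^{\pm1}=c_j^\pm\,\mathbb E_{-j}[g_j^2]+\text{terms that depend only on }(t,\tilde d).$$

The first line uses (5) and $\mathcal DT_j^k=0$. The second uses $\mathbb E_{-j}[\tilde k_j\,\partial_j^2u_j]=0$, which follows by differentiating the neutrality condition in $a_j$.

This system is triangular. By (R3) and (R4), it has a solution with $t=0$ and $\tilde d=d$, and its derivative in $y$ there is invertible. The implicit function theorem gives a continuous solution $y(\varepsilon,v,w)$ of $F=0$, $G=0$.

**Step 3: Global incentives.** By (4), $\Psi_j^\sigma$ as a function of $a_j$ equals $\lambda_\sigma\bar u_j$ plus a constant plus a term that is $O(\varepsilon)$ in $C^2$. By (R1) and compactness, it has a unique maximizer $\beta_j^\sigma(\theta_j,\hat\theta_j)$. This is its only critical point in a fixed neighborhood of $a_j^*(\theta_j)$, and it satisfies

$$\beta_j^\sigma-a_j^*(\theta_j)=O(\varepsilon),\qquad \partial_{\hat\theta_j}\beta_j^\sigma=O(\varepsilon).$$

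Since $F=0$, we have $\beta_j^\sigma(\theta_j,\theta_j)=b_j^\sigma(\theta_j)$. The mechanism is therefore obedient.

The payoff from the best joint deviation with report $\hat\theta_j$ is $W_j=\sum_\sigma\Psi_j^\sigma(\theta_j,\hat\theta_j,\beta_j^\sigma)+\varepsilon w_j$. The terms $\sigma e_j$ cancel in this sum. Let $\tilde W_j=(W_j-V_j^*)/\varepsilon$. By (4) and the envelope theorem, for $r=0,1,2$,

$$\partial_{\hat\theta_j}^r\tilde W_j=\sum_\sigma\big(\partial^r_{\hat\theta_j}\Phi_j^\sigma\big)(\theta_j,\hat\theta_j,\beta_j^\sigma)+\partial^r_{\hat\theta_j}w_j+O(\varepsilon),$$

with no error term when $r=1$. Hence $\mathcal D\tilde W_j=G_j=0$.

As $(\varepsilon,v,w)\to0$, (5) shows that $\tilde W_j$ and its first two $\hat\theta_j$-derivatives converge uniformly to those of $T_j^k+\sum_{i\ne j}\mathbb E_{-j}[d_i\partial_iu_j]$. This limit is proper. So $\tilde W_j$ is proper for small parameters, and (TT) holds strictly.

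The expansions in (i) follow from this limit and from (2). Since $k$ is proper, some $k_i$ is nonzero. It has conditional mean zero given $\theta_i$, so it varies with $\theta_{-i}$. The CE is therefore informative.

Taking $v=w=0$ proves (i). Taking $w=0$ and $\|v\|_{C^5}\le\varepsilon$ proves (ii). For (iii), let $W^\tau$ be the report payoffs of $\tau$, and take $v=0$ and $w=\varepsilon W^\tau$. The mediator runs $\tau$ with probability $\varepsilon^2/(1+\varepsilon^2)$, runs the mechanism above otherwise, and announces which one was used. Both branches are obedient, and the overall report payoff is $W_j/(1+\varepsilon^2)$. The expansion of expected actions is unaffected. ∎

### I.2 A Tuning Lemma

**Lemma 2.** *Let $\mathcal K$ be a linear space of $C^2$ kernels such that $\mathcal D\mathcal K$ is dense in $C^1$. Let $B$ be a bounded linear map from a Banach space $\mathcal B$ into $\mathcal K$ such that $\mathcal DB:\mathcal B\to C^1$ is Fredholm. Then:*

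*(a) There is a finite-dimensional $\mathcal F\subset\mathcal K$ such that the map $(\phi,S)\mapsto\mathcal D(B\phi+S)$ on $\mathcal B\times\mathcal F$ has a bounded linear right inverse.*

*(b) Every proper kernel in the $C^2$-closure of $\mathcal K$ is a limit of proper kernels in $\mathcal K$.*

*Proof.* The range of $\mathcal DB$ is closed and has finite codimension, so the dense subspace $\mathcal D\mathcal K$ maps onto the quotient. Choose a finite-dimensional $\mathcal F$ that does too. The map in (a) is then onto and has a finite-dimensional null space, which proves (a).

If $S^m\in\mathcal K$ converges to a proper $S$, then $\mathcal DS^m\to0$ in $C^1$. Subtract from $S^m$ the kernel that the right inverse assigns to $\mathcal DS^m$. The new sequence still converges to $S$ and is annihilated by $\mathcal D$, so it is eventually proper. ∎

## Appendix II. Aggregative Games

### II.1 Proof of Lemma 1

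Suppose the span is not dense. By the Hahn–Banach theorem, there is a nonzero distribution $\nu$ supported in $X$ with $\langle\nu,P'(\cdot+z)\rangle=0$ for all $z\in Z$. Differentiating in $z$ and continuing analytically gives $\langle\nu,P^{(r)}(\cdot+z)\rangle=0$ throughout the strip.

Let $\psi$ be the restriction of $P^{(r)}$ to the given horizontal line. Taking Fourier transforms gives $\hat\nu(-\omega)\hat\psi(\omega)=0$ for all real $\omega$. The function $\hat\nu$ is entire and nonzero, and $\hat\psi$ is continuous. Hence $\psi=0$, a contradiction. ∎

### II.2 Proof of Theorem 1

Replacing $(h_j,P_j)$ by $(-h_j,-P_j)$ if necessary, assume $h_j>0$ along the equilibrium. By (R2), we may relabel types by $x_j=a_j^*(\theta_j)$. The new type lies in an interval $X_j$ and has a smooth positive density $\varphi_j$. Write $h_j(x)$ and $h_j^a(x)$ for the values of $h_j$ and $\partial_jh_j$ at type $x$ and action $x$. Then $T_j^k=h_j(x)S_j^k(x,\hat x)$, where

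$$S_j^k(x,\hat x)=\sum_{i\ne j}\mathbb E_{-j}\big[k_i(\hat x,x_{-j})\,P_j'(x+A_{-j})\big].$$

Neither the relabeling nor the factor $h_j(x)$ affects properness or the tuning condition. Theorem 1 therefore follows from Proposition 1 and the next lemma.

**Lemma 3.** *Under the hypotheses of Theorem 1, the tuning condition holds. For each $j$, the set $\mathcal U_j$ of smooth functions $U$ on $X_j$ satisfying*

$$\mathbb E[\ell\,U]=\mathbb E[\ell\,U']=\mathbb E[\ell\,(U''-2)]=0\qquad\text{for every affine function }\ell$$

*is nonempty. Given any $U_j\in\mathcal U_j$ for each $j$, there are proper profiles $k$ with each $S_j^k$ arbitrarily close in $C^2$ to $U_j(x)-(x-\hat x)^2$.*

*Proof.* We construct, for each $j$, neutral profiles that leave $S_m$ at zero for all $m\neq j$. The lemma follows by summing over $j$. Fix $j$ and two other players $i\ne l$. Write $X=X_j=[\underline x,\bar x]$ and $\varphi=\varphi_j$.

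**Step 1: Neutral statistics.** Let $\mathcal B$ be the space of $\phi\in C^4(X)$ such that $\phi$ and $\phi'$ vanish at both endpoints. Take $\phi\in\mathcal B$ and a smooth function $\zeta(x_{-j})$ with compact support in the interior of $\prod_{m\ne j}X_m$. Set

$$k_i=\frac{\Delta\big[\phi(x_j)\,\zeta(x_{-j})\big]}{\prod_m\varphi_m(x_m)},\qquad \Delta=(\partial_j-\partial_i)(\partial_j-\partial_l),$$

and let the other components of $k$ be zero.

For any smooth $H$, integration by parts gives $\mathbb E[k_iH]=\int\phi\,\zeta\,\Delta H$, with no boundary terms. Suppose $H$ is a function of $(x_m,A)$ for some $m\ne j$. If $m\ne i$, it is annihilated by $\partial_j-\partial_i$. If $m=i$, it is annihilated by $\partial_j-\partial_l$. Hence, for every $m\neq j$, every $x_m$ and every smooth function $Q$,

$$\mathbb E_{-m}\big[k_i(x_m,x_{-m})\,Q(A_{-m})\big]=0.$$

Taking $m=i$ shows that $k_i$ is neutral for $i$. Taking $m\notin\{i,j\}$ shows that $S_m^k=0$. Also $S_i^k=0$ by definition.

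For player $j$, let $\xi(x)=\int P_j'(x+A_{-j})\,\zeta(x_{-j})\,dx_{-j}$. Expanding $\Delta$ and integrating by parts in $x_i$ and $x_l$ gives

$$S_j^k(x,\hat x)=\frac{\xi(x)\phi''(\hat x)+2\xi'(x)\phi'(\hat x)+\xi''(x)\phi(\hat x)}{\varphi(\hat x)}=\frac{(\partial_x+\partial_{\hat x})^2[\xi(x)\phi(\hat x)]}{\varphi(\hat x)}. \tag{6}$$

Let $\mathcal K$ be the span of these kernels and $\overline{\mathcal K}$ its closure in $C^2(X^2)$.

Concentrating $\zeta$ near a point makes $\xi$ approach a translate of $P_j'$. By richness, the available functions $\xi$ are dense in $C^4(X)$. Now let $\Xi$ be smooth on $X^2$, with $\Xi(x,\cdot)\in\mathcal B$ for every $x$. Its Bernstein approximations in $x$ converge to it in $C^4(X^2)$. Each is a finite sum of terms of the form (polynomial in $x$) times (element of $\mathcal B$). Therefore

$$\varphi(\hat x)^{-1}(\partial_x+\partial_{\hat x})^2\,\Xi\in\overline{\mathcal K}. \tag{7}$$

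**Step 2: Six moments suffice.** For a smooth $S$ on $\mathbb R\times X$, define

$$M_S(t)=\int_X S(\hat x+t,\hat x)\,(1,\hat x)\,\varphi(\hat x)\,d\hat x\in\mathbb R^2.$$

We claim that if $M_S(0)=M_S'(0)=M_S''(0)=0$, then the restriction of $S$ to $X^2$ lies in $\overline{\mathcal K}$.

Suppose first that $M_S\equiv0$, and set

$$\Xi(x,\hat x)=\int_{\underline x}^{\hat x}(\hat x-z)\,S(z+x-\hat x,z)\,\varphi(z)\,dz.$$

Then $(\partial_x+\partial_{\hat x})^2\Xi=\varphi(\hat x)S$. Both $\Xi$ and $(\partial_x+\partial_{\hat x})\Xi$ vanish for all $x$ when $\hat x=\underline x$. Because $M_S\equiv0$, they also vanish when $\hat x=\bar x$. Hence $\Xi(x,\cdot)\in\mathcal B$, and (7) applies.

In general, take a smooth cutoff $\chi$ equal to one on $[-1,1]$ and zero outside $[-2,2]$. For small $\eta>0$, write $M_S=M^0+M^++M^-$, where $M^0(t)=\chi(t/\eta)M_S(t)$ and $M^\pm$ vanishes unless $\pm t\ge\eta$. Since $M_S(t)=O(t^3)$, the $C^2$ norm of $M^0$ is $O(\eta)$.

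Choose smooth maps $\psi^0,\psi^+,\psi^-:X\to\mathbb R^2$ such that, for each of them, the matrix $\int\psi(\hat x)^{\top}(1,\hat x)\,\varphi(\hat x)\,d\hat x$ is the identity. Take $\psi^0$ independent of $\eta$, take $\psi^+$ supported in $(\bar x-\eta,\bar x)$, and take $\psi^-$ supported in $(\underline x,\underline x+\eta)$. Define

$$\tilde S(x,\hat x)=S(x,\hat x)-\sum_{\iota\in\{0,+,-\}}M^\iota(x-\hat x)\cdot\psi^\iota(\hat x).$$

Then $M_{\tilde S}\equiv0$, so $\tilde S\in\overline{\mathcal K}$. The terms with $\iota=\pm$ vanish whenever $x\in X$, and the term with $\iota=0$ is $O(\eta)$ in $C^2$. Letting $\eta\to0$ proves the claim.

**Step 3: Matching the moments.** The six functionals $U\mapsto\mathbb E[x^qU^{(r)}(x)]$, for $q\in\{0,1\}$ and $r\in\{0,1,2\}$, are linearly independent. To see this, suppose $\ell_0,\ell_1,\ell_2$ are affine and

$$\mathbb E[\ell_0U+\ell_1U'+\ell_2U'']=0\quad\text{for all smooth }U.$$

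After integration by parts, the coefficient of $U'$ at each endpoint is $\pm\ell_2\varphi$. So $\ell_2$ vanishes at both endpoints and is zero. The same argument then gives $\ell_1=0$, and finally $\ell_0=0$.

Thus $\mathcal U_j$ is nonempty. By Step 2, $U(x)-(x-\hat x)^2$ lies in $\overline{\mathcal K}$ for each $U\in\mathcal U_j$. More generally, for every smooth $S$ there is a smooth $U$ with $S+U(x)\in\overline{\mathcal K}$. Taking $S=y(x)\hat x$ for an arbitrary smooth $y$ shows that $\mathcal D\mathcal K$ is dense in $C^1(X)$.

**Step 4: Tuning.** Fix a $\zeta$ for which $\xi>0$ on $X$, and let $B\phi$ be the kernel (6). Then $\mathcal DB\phi$ equals $\xi\phi'''/\varphi$ plus lower-order terms, so $\mathcal DB:\mathcal B\to C^1(X)$ is Fredholm. Apply Lemma 2. The right inverse lifts to a bounded map into $\mathcal N$, because $\phi\mapsto k_i$ is bounded and $\mathcal F$ is finite-dimensional. Part (b) of that lemma gives the required proper kernels. ∎

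## Appendix III. Proof of Theorem 2

We show that every pair in $\mathcal E$ is a limit of interior points of the set of pairs with the stated property. Polynomials are dense in $C^\infty$ and regular equilibria persist. So we may assume that every $u_i$ is a polynomial of degree at most $r$.

**Step 1: Proper kernels orthogonal to polynomials.** Fix a player $j$. Let $\mathcal B_j$ be the space of $t\in C^2(\Theta_j)$ such that

$$\mathbb E\big[t(\theta_j)\,a_j^*(\theta_j)^q\big]=0\qquad\text{for } q=0,\dots,r.$$

Let $\mathcal K_j$ be the span of the kernels $e(\theta)t(\hat\theta)$, where $e$ is a polynomial and $t\in\mathcal B_j$. The map $Bt=t(\hat\theta)$ has $\mathcal DBt=t'$, which is Fredholm. By Bernstein approximation in $\theta$, the closure of $\mathcal K_j$ contains every smooth $S$ with $S(\theta,\cdot)\in\mathcal B_j$ for all $\theta$.

Given any smooth $S$, set

$$S^\circ(\theta,\hat\theta)=S(\theta,\hat\theta)-(\theta-\hat\theta)^2\sum_{q=0}^rc_q(\theta)\,a_j^*(\hat\theta)^q,$$

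with $c(\theta)$ chosen so that $S^\circ(\theta,\cdot)\in\mathcal B_j$. The matrix of this linear system has entries $\mathbb E_{\hat\theta}[(\theta-\hat\theta)^2a_j^*(\hat\theta)^{q+q'}]$. It is smooth in $\theta$, and it is positive definite by (R2). Hence $c$ is smooth and $|c(\theta)|\le C\,\mathbb E_{\hat\theta}|S(\theta,\hat\theta)|$ for a constant $C$. Since $\mathcal DS^\circ=\mathcal DS$, the space $\mathcal D\mathcal K_j$ is dense in $C^1$.

Now take $S=\exp(-(\theta-\hat\theta)^2/\eta^2)$. Then $c=O(\eta)$, while $1-S\ge c_*(\theta-\hat\theta)^2$ for a constant $c_*>0$ that is independent of $\eta\le1$. So $S^\circ$ is proper for small $\eta$.

Lemma 2 gives a finite-dimensional space $\mathcal F_j$ and a proper $S_j\in\mathcal K_j$. Choose polynomials $e_{j1}=1,e_{j2},\dots,e_{jM}$ such that $S_j$ and all elements of $\mathcal F_j$ have the form $\sum_me_{jm}(\theta)t_m(\hat\theta)$ with $t_m\in\mathcal B_j$.

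**Step 2: The perturbation.** Pair each $j$ with $i=j+1$ modulo $n$. For $m=1,\dots,M$, let $\phi_{im}$ be the orthonormal polynomial of degree $r+m$ for the distribution of $a_i^*(\theta_i)$. For $\delta\neq0$, define

$$u_j^\delta=u_j+\delta\sum_me_{jm}(\theta_j)\int_0^{a_i}\phi_{im}(z)\,dz.$$

The added term does not involve $a_j$, so $a^*$ is a regular equilibrium of $u^\delta$. Given $t_1,\dots,t_M\in\mathcal B_j$, set

$$k_i(\theta)=\delta^{-1}\sum_m\phi_{im}(a_i^*(\theta_i))\,t_m(\theta_j).$$

The function $\partial_iu_i^\delta=\partial_iu_i$ is a polynomial of degree at most $r$ in $a_j$. Integrating over $\theta_j$ shows that $k_i$ is neutral for $i$.

For $l\ne i$, both $\partial_iu_l$ and $\partial_i\partial_lu_l^\delta$ are polynomials of degree at most $r$ in $a_i$. Integrating over $\theta_i$ shows that $k_i$ is orthogonal to both. The only added term that involves $a_i$ is the one in $u_j^\delta$. So, in the game $u^\delta$, the statistic $k_i$ contributes $\sum_me_{jm}(\theta_j)t_m(\hat\theta_j)$ to $T_j$. It contributes nothing to any other $T_l$, and nothing to the right side of the equation for $d$ in (3).

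Summing over $j$, the game $u^\delta$ satisfies the tuning condition. It also has a proper profile $k$ with $d=0$ and with $T_j^k$ a positive multiple of $S_j$.

**Step 3: Welfare and openness.** As in the welfare argument of Dai and Merotto, compare the truth with a report drawn from the prior. Properness gives

$$\Gamma_j(\theta_j)=T_j^k(\theta_j,\theta_j)>\mathbb E_{\hat\theta_j}\big[T_j^k(\theta_j,\hat\theta_j)\big]=0,$$

where the last equality holds because elements of $\mathcal B_j$ have mean zero. By compactness, $\Gamma_j\ge\Gamma_0>0$ for all players and types.

Fix a small $\varepsilon$. By Proposition 1(ii), every game within $\varepsilon^2$ of $u^\delta$ in $C^5$ has a separating CE whose interim payoffs exceed those of $a^*$ in $u^\delta$ by at least $\varepsilon\Gamma_0/2$. The interim payoffs of that game's regular equilibrium near $a^*$ differ from those of $a^*$ in $u^\delta$ by only $O(\varepsilon^2)$. Thus $(u^\delta,a^*)$ is an interior point of the required set. Letting $\delta\to0$ completes the proof. ∎

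## Appendix IV. Applications

### IV.1 Regularity of the Examples

**Lemma 4.** *For every prior, Examples 1 and 2 have a unique Bayes-Nash equilibrium, and it is regular. In both, the mechanism that announces all reports and recommends the corresponding complete-information equilibrium is smooth and obedient.*

*Proof.* Condition (R3) follows from richness. If it failed, $h_i^aP_i'+h_iP_i''$ would vanish on an interval, with $h_i\neq0$. The translates of $P_i'$ there would span a space of dimension at most one.

*Example 1.* Regularity is invariant under smooth changes of action coordinates, so we work with prices. Let $\mu$ be firm $i$'s markup and $q<\frac12$ its share. Its marginal profit is $q(1-\mu(1-q))$, which is positive for $\mu\le1$ and negative for $\mu\ge2$.

Put $Y=1-\mu+2\mu q$. The derivative of marginal profit is $-q(1-q)(1+Y)$ in the firm's own price, $Yqq_j$ in rival $j$'s price, and $q(1-q)$ in its cost. For $\mu\in[1,2]$ we have $-1<Y\le1$. Against any belief, the best response is therefore unique, interior, nondegenerate and strictly increasing in cost.

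Let $\tilde{\mathbb E}$ denote the expectation under the belief reweighted by $q(1-q)$, and let $O=q/(1-q)\in(0,1)$. The first-order condition says that $\mu=1+\tilde{\mathbb E}O$. Since $2\mu q\ge O$, we get $Y\ge O-\tilde{\mathbb E}O$. The negative part of $Y$ thus satisfies

$$\tilde{\mathbb E}\,Y^-\le\tfrac12\,\tilde{\mathbb E}\,|O-\tilde{\mathbb E}O|\le\tfrac14.$$

The derivative of the best response with respect to rivals' strategies, in the uniform norm, is at most

$$\frac{\tilde{\mathbb E}|Y|}{1+\tilde{\mathbb E}Y}\le\frac{\frac12+\tilde{\mathbb E}Y}{1+\tilde{\mathbb E}Y}\le\frac34.$$

So the best-response map is a contraction. This gives existence, uniqueness and (R4).

*Example 2.* Marginal revenue is $A^{-\gamma}(1-\gamma a_i/A)$, which is strictly decreasing in $a_i$. It is at most $\bar a^{-\gamma}$ at $a_i=\bar a$, and at least $(n\bar a)^{-\gamma}/2$ at $a_i=\underline a$. For large $\bar a$ and then small $\underline a$, best responses are thus unique, interior and nondegenerate. They are strictly decreasing and uniformly Lipschitz in type, so Schauder's theorem gives an equilibrium.

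We next use the monotonicity argument of Rosen (1965), applied to contests by Ewerhart and Quartieri (2020). Let $q_i=a_i/A$. For $z\in\mathbb R^n\setminus\{0\}$ and $\Sigma=\sum_iz_i$,

$$\sum_{i,j}z_iz_j\,\partial_j\partial_iu_i\le-\gamma A^{-\gamma-1}\big[\Sigma^2-(1+\gamma)\,\Sigma\,(q\cdot z)+|z|^2\big]<0,$$

because $1+\gamma\le2$ and $|q|<1$. This gives uniqueness. Applying it to $z=d(\theta)$ and taking expectations gives (R4).

Both arguments also apply when types are commonly known. By the implicit function theorem, the complete-information equilibrium is then smooth in the type profile. A player who has misreported responds optimally to a smooth function of the announced reports, and his optimum is interior and nondegenerate. Hence $W_i$ is smooth. ∎

**Proof of Corollary 1.** Part (i) follows from Theorem 1 and Lemmas 1 and 4. In part (ii), profit has the form (1), with $h_i$ equal to the markup and $P_i(A)=rA+\delta e^{-A^2}$. This function is rich for $\delta\ne0$, by Lemma 1. At $\delta=0$ the equilibrium is regular, since $(\mathcal Ld)_i=-d_i+r\sum_{j\ne i}\mathbb E[d_j]$ and $r(n-1)<1$. Regularity and positive markups persist for small $\delta$, so Theorem 1 applies. ∎

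### IV.2 Proof of Proposition 2

We use the notation of Appendix II, with $P(A)=1/(a_0+A)$, and first take the densities to be polynomials.

**Step 1: First-order effects.** For a proper profile $k$, let $U_j(x)=S_j^k(x,x)$. Since $\mathcal DS_j^k=0$, we have $\partial_xS_j^k(x,x)=U_j'(x)$. So (3) becomes

$$(\mathcal Ld)_j=-(h_j^aU_j+h_jU_j'),\qquad \Gamma_j=h_jU_j+h_j\sum_{i\ne j}\mathbb E_{-j}[P'(A)\,d_i].$$

By Proposition 1(i), firm $j$'s expected profit changes by $\varepsilon\,\mathbb E[\Gamma_j]+o(\varepsilon)$. Its expected price changes by $-\varepsilon\,\mathbb E[d_j/x_j]+o(\varepsilon)$. These $2n$ coefficients define a continuous linear map $\Lambda:\prod_jC^1(X_j)\to\mathbb R^{2n}$ of $U$. By Lemma 3, it suffices to show that the affine space $\Lambda(\prod_j\mathcal U_j)$ meets the open positive orthant.

Suppose it does not. By separation, there are weights $\omega_j\ge0$ on profits and $\nu_j\ge0$ on prices, not all zero, such that the weighted sum is constant on $\prod_j\mathcal U_j$.

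**Step 2: A differential equation.** Let $\kappa_j(x)=\partial_j^2\bar u_j$, evaluated at the equilibrium action $x$. The adjoint of $\mathcal L$ is invertible, so there are smooth functions $\alpha_j$ satisfying

$$\kappa_j(x)\,\alpha_j(x)=\frac{\nu_j}x-\sum_{i\ne j}\mathbb E_{-j}\Big[(\omega_ih_i+\alpha_ih_i^a)\,P'(x+A_{-j})+\alpha_ih_i\,P''(x+A_{-j})\Big]. \tag{8}$$

Multiplying (8) by $d_j$, taking expectations and summing over $j$ shows that the weighted sum equals

$$\sum_j\mathbb E\big[(\omega_jh_j+\alpha_jh_j^a)\,U_j+\alpha_jh_j\,U_j'\big].$$

Fix $j$ and drop the subscript. The $j$th term is constant on $\mathcal U_j$, so it equals $\mathbb E[\ell_0U+\ell_1U'+\ell_2U'']$ for all smooth $U$, for some affine $\ell_0,\ell_1,\ell_2$. The endpoint argument in Step 3 of Lemma 3 gives $\ell_2=0$. Integrating by parts, we obtain on $X_j$

$$N\varphi=(M\varphi)',\qquad\text{where } M=\alpha h-\ell_1\ \text{ and }\ N=\omega h+\alpha h^a-\ell_0. \tag{9}$$

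**Step 3: Analytic continuation.** Let $Z=a_0+A_{-j}$, $\bar z=\mathbb E[Z]$ and $H_r(x)=\mathbb E[(x+Z)^{-r}]$. The first-order condition gives the markup and cost of the type that chooses $x$:

$$\mu(x)=\frac{H_1(x)}{\mathbb E[Z(x+Z)^{-2}]},\qquad \theta(x)=-\log x-\mu(x).$$

Moreover,

$$h=x\mu,\qquad h^a=\mu-1,\qquad \kappa=-H_1/x-2(\mu-1)H_2+2x\mu H_3,\qquad \varphi=-p(\theta(x))\,\theta'(x).$$

These formulas and (8) extend $\mu,\kappa,\alpha,M,N$ meromorphically along $(0,\infty)$ and at infinity. Because $p$ is a polynomial, $\varphi$ extends analytically to $(0,\infty)$. So (9) holds for all large $x$.

As $x\to\infty$, we have $\mu=x/\bar z+O(1)$. Also

$$(\mu-1)H_2-x\mu H_3=\mu\,\mathbb E[Z(x+Z)^{-3}]-H_2=O(x^{-3}),$$

so $\kappa=-x^{-2}+O(x^{-3})$. The sum in (8) is $O(x^{-2})$, so $\alpha=-\nu x+O(1)$. Therefore

$$M=-\nu x^3/\bar z+O(x^2),\qquad N=(\omega-\nu)x^2/\bar z+O(x),\qquad \varphi'/\varphi=(\deg p)/x+o(1/x).$$

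The expansion of $M$ can be differentiated, since $M$ is meromorphic at infinity. Comparing the terms of order $x^2$ in $N=M'+M\varphi'/\varphi$ gives

$$\omega+(2+\deg p)\,\nu=0.$$

Hence $\omega_j=\nu_j=0$ for every $j$, a contradiction.

**Step 4: Nearby priors.** After matching types by quantile, a small $C^\infty$ change in the densities becomes a small $C^5$ change in payoffs. By Proposition 1(ii), the strict gains persist, as in Step 3 of Appendix III. Polynomial densities are dense, which proves the last claim. ∎

### IV.3 Proof of Proposition 3

For $n\ge3$, apply Corollary 1. Let $n=2$ and fix a CE. Let $\sigma_i$ be the joint distribution of $(\theta_i,a_i)$ in this CE, viewed as a mixed strategy, and let $C_i(\sigma_i)$ be its expected cost. Write $\Pi_i$ for player $i$'s ex ante payoff when two strategies are played independently.

The winning probabilities sum to one, so the total payoff in the CE is $1-C_1(\sigma_1)-C_2(\sigma_2)$. A player can report an independent draw from his prior, ignore his message and play $a_i^*$. His rival's action is then independent of his own type and has its equilibrium distribution. Hence

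$$1-C_1(\sigma_1)-C_2(\sigma_2)\ge\Pi_1(a_1^*,\sigma_2)+\Pi_2(\sigma_1,a_2^*).$$

Apply the identity $\Pi_1+\Pi_2=1-C_1-C_2$ to the profiles $(a_1^*,\sigma_2)$, $(\sigma_1,a_2^*)$ and $a^*$. The inequality becomes

$$\Pi_1(\sigma_1,a_2^*)+\Pi_2(a_1^*,\sigma_2)\ge\Pi_1(a^*)+\Pi_2(a^*).$$

Each $a_i^*$ is the unique best response to the other. So $a_i=a_i^*(\theta_i)$ almost surely, and the CE is not informative. ∎
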